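\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}

\begin{document}

\title{Compactness of isospectral potentials on round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the smooth potentials on the round sphere $\IS^n$ with a given Schr\"odinger spectrum form a compact set in the smooth topology when $n\leq 11$. No sign condition or a priori bound is imposed. Br\"uning had obtained this for $n\leq 3$. If the spectrum is that of an odd potential, we prove compactness in every dimension. The proofs combine averaging along the periodic geodesic flow with a sum of squares identity for the even part of the sixth heat coefficient.
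\end{abstract}

\maketitle

\section{Introduction}

Let $\IS^n\subset\IR^{n+1}$ be the unit sphere, $n\geq 2$, and let $\Delta$ be its Laplacian. The eigenvalues of $-\Delta$ are $\lambda_k=k(k+n-1)$, $k\geq 0$. We denote the corresponding eigenspaces by $\cE_k$, their dimensions by $d_k$ and the orthogonal projectors onto them by $\Pi_k$. For $V\in\cC^\infty(\IS^n,\IR)$, consider
$$H_V:=-\Delta+V.$$
List its eigenvalues in nondecreasing order, with multiplicity, and cut the list into consecutive blocks of lengths $d_0,d_1,\ldots$. The $k$-th block, or \emph{cluster}, has the form
\begin{equation}\label{e:cluster}
\lambda_k+\mu_{k,i}(V),\quad 1\leq i\leq d_k,\qquad |\mu_{k,i}(V)|\leq\|V\|_{L^\infty},
\end{equation}
by the min-max principle. In particular, $\mu_0(V):=\mu_{0,1}(V)$ is the lowest eigenvalue. The \emph{isospectral set} of a potential $V_0$ is
$$\Iso(V_0):=\left\{V\in\cC^\infty(\IS^n,\IR):\ \mu_{k,i}(V)=\mu_{k,i}(V_0)\ \text{for all }k,i\right\}.$$

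This set can be defined on any closed Riemannian manifold, and a basic question of inverse spectral theory is whether it is compact in $\cC^\infty$. Br\"uning~\cite{Bruning84} proved that it is in dimension $n\leq 3$. In higher dimensions, his results and those of Donnelly~\cite{Donnelly05} require information on $V$ which the spectrum is not known to provide, such as a Sobolev bound or a sign. The purpose of this article is to remove these assumptions on spheres.

\subsection{Main results}

Our first result holds for arbitrary potentials.

\begin{theorem}\label{t:main}
Let $V_0\in\cC^\infty(\IS^n,\IR)$. For every $n\geq2$, the set $\Iso(V_0)$ is bounded in $H^4(\IS^n)$. If $n\leq 11$, it is compact in $\cC^\infty(\IS^n)$.
\end{theorem}

Write $V=V_\ev+V_\od$ for the decomposition into even and odd parts under $x\mapsto-x$. The odd part is the harder one to control, because its integral over every great circle vanishes. Nevertheless, when $V_0$ is odd, no restriction on the dimension is needed.

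\begin{theorem}\label{t:odd}
Let $n\geq 2$ and let $V_0\in\cC^\infty(\IS^n,\IR)$ be odd. Then $\Iso(V_0)$ is compact in $\cC^\infty(\IS^n)$.
\end{theorem}

The elements of $\Iso(V_0)$ are not assumed to be odd here, although they turn out to be. Theorem~\ref{t:odd} rests on the following inequality.

\begin{theorem}\label{t:circle}
Let $n\geq 2$ and let $V\in\cC^\infty(\IS^n,\IR)$ be odd. Then
$$w(V):=\lim_{k\to\infty}k^2\max_i\mu_{k,i}(V)$$
exists and is finite. Through every point of $\IS^n$ there passes a great circle $\gamma$, parametrized by arclength, such that
$$\frac1{2\pi}\int_0^{2\pi}V(\gamma(t))^2dt\leq 4w(V).$$
\end{theorem}

\begin{remark}
We do not prove compactness for a general $V_0$ when $n\geq12$. The place where the argument stops is described in \S\ref{ss:twelve}.
\end{remark}

\subsection{Relation with earlier work on heat and band invariants}

On the circle, isospectral sets are tori~\cite{McKeanTrubowitz76}. On manifolds, compactness is usually approached through the heat coefficients $a_j(V)$, which we normalize by
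\begin{equation}\label{e:heat}
\operatorname{Tr}e^{-tH_V}\sim(4\pi t)^{-n/2}\sum_{j\geq0}\frac{(-t)^j}{j!}a_j(V),\qquad t\to0^+.
\end{equation}
The leading term of $a_j(V)$ is a positive multiple of $\|V\|_{H^{j-2}}^2$. For $n\leq3$, Br\"uning absorbed the other terms by induction, starting from the $L^2$ bound given by $a_2$. For $n\geq4$ this bound is too weak, as it does not exclude potentials concentrating like $\epsilon^{-2}U(x/\epsilon)$. Improving on a criterion from~\cite{Bruning84}, Donnelly~\cite{Donnelly05} obtained compactness under an a priori bound in $H^s$ with $s>n/2-2$. He also obtained it for families of \emph{nonnegative} isospectral potentials when $n\leq 9$. These results hold on general manifolds. To our knowledge, they were also the best available for general potentials on spheres.

On $\IS^n$, the periodicity of the geodesic flow yields further spectral invariants. Weinstein~\cite{Weinstein77} showed by averaging that the shifts in~\eqref{e:cluster} are asymptotically distributed like the means of $V$ over great circles; see also~\cite{ColindeVerdiere79}. Guillemin~\cite{Guillemin78} proved that they are $O(k^{-2})$ for odd $V$, and the lower order band invariants were studied in~\cite{Guillemin81,Uribe84}. Widom~\cite{Widom79} proved that on $\IS^2$ the shifts cannot be $o(k^{-2})$ unless $V=0$. Theorem~\ref{t:circle} is a quantitative form of Widom's theorem, valid in all dimensions, and we claim no novelty for the idea of its proof when $n=2$.

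We use the two kinds of invariants together. First order averaging shows that $V_\ev$ cannot concentrate at the critical rate. As a consequence, the terms of odd degree in $a_j(V)$ are negligible, since they vanish on odd functions. It then suffices to prove that the terms of even degree are coercive, which we do for $j=6$. For Theorem~\ref{t:odd}, the bound on the odd part comes from second order averaging instead.

\subsection{Organization of the article}

Section~\ref{s:prelim} introduces the norms that measure concentration and proves the multilinear estimates we need. Section~\ref{s:averaging} carries out the averaging and proves Theorem~\ref{t:circle}. Section~\ref{s:heat} draws Sobolev bounds from the heat coefficients, and Section~\ref{s:end} completes the proofs of Theorems~\ref{t:main} and~\ref{t:odd}. The required formulas for the heat coefficients are derived in Appendix~\ref{a:heat}.

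\section{Analytic preliminaries}\label{s:prelim}

Set $A:=1-\Delta$ and $\|f\|_{H^s}:=\|A^{s/2}f\|_{L^2}$. The rotation fields $x_a\partial_b-x_b\partial_a$, $a<b$, are divergence free, span every tangent space and commute with $\Delta$, which is the sum of their squares. We write $L^\alpha$ for a product of $|\alpha|$ such fields, so that $\|L^\alpha f\|_{L^2}\leq\|f\|_{H^{|\alpha|}}$.

The kernel $p_t(x,y)$ of $e^{t\Delta}$ is a positive function of $r=d(x,y)$. It satisfies the standard bounds
\begin{equation}\label{e:gaussian}
p_t+t^{1/2}|\nabla p_t|\leq Ct^{-n/2}e^{-cr^2/t},\qquad 0<t\leq1.
\end{equation}
The Li--Yau inequality $|\nabla p_t|^2/p_t-\partial_tp_t\leq np_t/(2t)$ from~\cite{LiYau86} gives, after integration,
\begin{equation}\label{e:fisher}
\int_{\IS^n}\frac{|\nabla p_t(x,y)|^2}{p_t(x,y)}dy\leq\frac n{2t},\qquad t>0.
\end{equation}
By the Cauchy--Schwarz inequality, $\int|\nabla p_t|dy\leq(n/2t)^{1/2}$. Since the rotation fields commute with the semigroup, it follows that
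\begin{equation}\label{e:bernstein}
\|L^\alpha e^{t\Delta}f\|_{L^\infty}\leq C_\alpha t^{-|\alpha|/2}\|f\|_{L^\infty},\qquad t>0.
\end{equation}

\subsection{Norms measuring concentration}

For $0\leq\sigma\leq2$ and $f$ smooth, let
$$[f]_\sigma:=\sup_{t>0}t^{\sigma/2}\|e^{-tA}f\|_{L^\infty}.$$
The supremum may be restricted to $t\leq1$, because $te^{1-t}\leq1$. Thus $[f]_\sigma$ is nonincreasing in $\sigma$, and $[f]_0=\|f\|_{L^\infty}$. The value $\sigma=2$ is critical for the scaling $\epsilon^{-2}U(x/\epsilon)$.

The next statement is a refined Sobolev inequality in the sense of G\'erard, Meyer and Oru~\cite{GerardMeyerOru97}. We prove it by Hedberg's pointwise method~\cite{Hedberg72}.

\begin{lemma}\label{l:interpolation}
Let $s\geq1$ be an integer, $a=|\alpha|<s$ and $0\leq\sigma\leq2$. Set $\theta=\frac{a+\sigma}{s+\sigma}$. Then, for every smooth $f$,
$$\|L^\alpha f\|_{L^{2/\theta}}\leq C[f]_\sigma^{1-\theta}\|f\|_{H^s}^\theta.$$
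\end{lemma}

\begin{proof}
If $a+\sigma=0$, both sides involve only the $L^\infty$ norm, so assume $a+\sigma>0$. With $\Psi_t:=(tA)^se^{-tA}/(s-1)!$, we have $f=\int_0^\infty\Psi_tf\,dt/t$. Expanding $A^s$ in the rotation fields and using~\eqref{e:bernstein}, we get
$$\|L^\alpha\Psi_tf\|_{L^\infty}\leq Ct^{-a/2}(1+t)^se^{-t/2}\|e^{-tA/2}f\|_{L^\infty}\leq Ct^{-(a+\sigma)/2}[f]_\sigma.$$
Define $F\geq0$ by $F(x)^2:=\int_0^\infty t^{a-s}|L^\alpha\Psi_tf(x)|^2dt/t$. The spectral theorem gives $\|F\|_{L^2}\leq C\|f\|_{H^s}$. Split the integral representing $f$ at $t=\tau$, and apply the Cauchy--Schwarz inequality on $(0,\tau)$. This yields, for all $\tau>0$,
$$|L^\alpha f(x)|\leq C\tau^{(s-a)/2}F(x)+C\tau^{-(a+\sigma)/2}[f]_\sigma.$$
Optimizing in $\tau$ gives $|L^\alpha f|\leq CF^\theta[f]_\sigma^{1-\theta}$, and we take the $L^{2/\theta}$ norm.
\end{proof}

\subsection{Multilinear estimates}

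By a \emph{form of type $(m,d)$}, with $m\geq1$, we mean a finite sum
$$T(f_1,\ldots,f_m)=\sum_{|\alpha_1|+\cdots+|\alpha_m|\leq d}\int_{\IS^n}c_\alpha\,L^{\alpha_1}f_1\cdots L^{\alpha_m}f_m,\qquad c_\alpha\in\cC^\infty(\IS^n).$$
The integral of any $m$-linear differential expression with smooth coefficients and at most $d$ derivatives in total can be written in this way. We abbreviate $T(V,\ldots,V)$ to $T(V)$.

\begin{lemma}\label{l:multilinear}
Let $s\geq1$ be an integer and let $T$ be a form of type $(m,d)$, with $d\leq2s-2$ and $2m+d\leq2s+4$.
\begin{enumerate}
\item Fix $K>0$ and $0\leq\sigma<2$. Suppose that $[f_i]_2\leq K$ and $\|f_i\|_{H^s}\leq X$ for all $i$, where $X\geq1$. Suppose also that either $2m+d<2s+4$, or $[f_i]_\sigma\leq K$ for at least one $i$. Then
$$|T(f_1,\ldots,f_m)|\leq CX^{2-\delta},$$
where $C,\delta>0$ depend only on $T,s,\sigma,K$.
\item If $\|V\|_{L^\infty}\leq M$ and $\|V\|_{H^s}\leq MN^s$ with $N\geq1$, then $|T(V)|\leq CM^mN^d$, where $C$ depends only on $T$ and $s$.
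\end{enumerate}
\end{lemma}

\begin{proof}
If one factor of a term carries at least $s$ derivatives, integrate by parts until it carries $s-1$. The other factors then carry at most $d-(s-1)\leq s-1$ derivatives in total. We may therefore assume that $|\alpha_i|<s$ for all $i$, in every term.

For (1), apply Lemma~\ref{l:interpolation} to $f_i$ with $\sigma_i=\sigma$ if $[f_i]_\sigma\leq K$, and with $\sigma_i=2$ otherwise. Since $|\alpha_i|<s$, the exponent $\theta_i=(|\alpha_i|+\sigma_i)/(s+\sigma_i)$ is strictly increasing in $\sigma_i$. Hence
$$\sum_i\theta_i\leq\frac{d+2m}{s+2}\leq2,$$
and one of these two inequalities is strict. H\"older's inequality on $\IS^n$ bounds the term by $CX^{\sum\theta_i}$. Only finitely many values of $\sum\theta_i$ occur, which provides $\delta$.

For (2), take $\sigma_i=0$. Then $\|L^{\alpha_i}V\|_{L^{2/\theta_i}}\leq CMN^{|\alpha_i|}$ and $\sum\theta_i\leq d/s<2$, so H\"older's inequality applies again.
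\end{proof}

\section{Averaging procedure}\label{s:averaging}

Let $\varphi^t$ be the Hamiltonian flow of $|\xi|$ on $T^*\IS^n\setminus0$. It is $2\pi$-periodic. For a function $b$ on the unit cotangent bundle $S^*\IS^n$, or on $\IS^n$, set
$$\widehat b:=\frac1{2\pi}\int_0^{2\pi}b\circ\varphi^tdt.$$
We use the following theorem of Weinstein~\cite{Weinstein77}. Let $B$ be a selfadjoint classical pseudodifferential operator of order $0$, with principal symbol $b$, and define the shifts $\mu_{k,i}$ of $-\Delta+B$ as in~\eqref{e:cluster}. Then, for every continuous $f$,
\begin{equation}\label{e:weinstein}
\lim_{k\to\infty}\frac1{d_k}\sum_{i=1}^{d_k}f(\mu_{k,i})=\int_{S^*\IS^n}f\big(\widehat b\,\big)\,d\ell,
\end{equation}
where $\ell$ is the Liouville probability measure. The support of the limit distribution is the range of $\widehat b$. In particular,
\begin{equation}\label{e:radon}
\|\widehat V\|_{L^\infty}=\|\widehat V_0\|_{L^\infty}\quad\text{for all }V\in\Iso(V_0).
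\end{equation}

\subsection{First order averaging}

The next proposition bounds $V$ at the critical exponent and $V_\ev$ strictly below it.

\begin{prop}\label{p:first}
There is a constant $C$, depending only on $n$, such that every $V\in\cC^\infty(\IS^n,\IR)$ satisfies
$$[V_\ev]_{3/2}\leq C\|\widehat V\|_{L^\infty},\qquad [V]_2\leq C\left(1+|\mu_0(V)|+\|\widehat V\|_{L^\infty}\right).$$
In particular, $V$ is odd if $\widehat V=0$.
\end{prop}

\begin{proof}
Let $\Sigma\subset\IS^n$ be a great $2$-sphere. Averaging over the great circles of $\Sigma$, labelled by their poles, multiplies spherical harmonics of degree $l$ by the value $P_l(0)$ of the Legendre polynomial. For even $l$ one has $|P_l(0)|=2^{-l}\binom l{l/2}\geq c(1+l)^{-1/2}$. As $V_\ev$ and $V$ have the same means over great circles,
\begin{equation}\label{e:funk}
\|V_\ev\|_{H^{-1/2}(\Sigma)}\leq C\|\widehat V\|_{L^\infty}.
\end{equation}

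Fix $x\in\IS^n$ and $0<t\leq1$. The uniform measure on the unit sphere of $T_x\IS^n$ is an average of the uniform measures on its great circles. In polar coordinates at $x$, we see that $e^{t\Delta}V_\ev(x)$ is a dimensional constant times the average, over all $\Sigma\ni x$, of
$$\int_\Sigma V_\ev\chi_t,\qquad\chi_t(y):=p_t(x,y)\sin^{n-2}d(x,y).$$
The function $\chi_t$ is Lipschitz, and~\eqref{e:gaussian} gives $\chi_t+t^{1/2}|\nabla\chi_t|\leq Ct^{-1}e^{-cr^2/(2t)}$. Therefore $\|\chi_t\|_{L^2(\Sigma)}\leq Ct^{-1/2}$ and $\|\chi_t\|_{H^1(\Sigma)}\leq Ct^{-1}$, so that $\|\chi_t\|_{H^{1/2}(\Sigma)}\leq Ct^{-3/4}$. Together with~\eqref{e:funk}, this proves the first estimate.

Next, test the inequality $H_V\geq\mu_0(V)$ on the unit vector $p_t(x,\cdot)^{1/2}$. By~\eqref{e:fisher},
$$e^{t\Delta}V(x)\geq\mu_0(V)-\frac n{8t}.$$
This also holds at $-x$, and $e^{t\Delta}V(x)=2e^{t\Delta}V_\ev(x)-e^{t\Delta}V(-x)$. Hence
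$$e^{t\Delta}V(x)\leq Ct^{-3/4}\|\widehat V\|_{L^\infty}-\mu_0(V)+\frac n{8t},$$
which completes the proof.
\end{proof}

\subsection{Second order averaging}

For the rest of this section, $V$ is a fixed odd potential, and the constants in the remainders may depend on it. Identify $S^*\IS^n$ with the set of orthonormal pairs $(x,v)$ in $\IR^{n+1}$, and let $\gamma(t)=x\cos t+v\sin t$. Denote by $g(t)$ the orthogonal projection of $\nabla V(\gamma(t))$ onto $\{x,v\}^\perp$, and by $g_l=\frac1{2\pi}\int_0^{2\pi}g(t)e^{-ilt}dt$ its Fourier coefficients. Define $q$ on $S^*\IS^n$ by
\begin{equation}\label{e:q}
4q(x,v):=\frac1{2\pi}\int_0^{2\pi}V(\gamma(t))^2dt-|g_0|^2+\sum_{l\geq2,\ l\text{ even}}\frac{2|g_l|^2}{l^2-1}.
\end{equation}
This is the second order average that governs the band asymptotics of odd potentials~\cite{Guillemin78,Uribe84}. We include the derivation, since the signs in~\eqref{e:q} matter for us.

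\begin{prop}\label{p:second}
The limit $w(V)$ exists and equals $\max q$.
\end{prop}

\begin{proof}
Put $\nu=k+\frac{n-1}2$ and
$$R_k:=\sum_{l\neq k}\frac{\Pi_l}{\lambda_k-\lambda_l},\qquad T_k:=\Pi_kVR_kV\big|_{\cE_k}.$$
Then $\|R_k\|=O(\nu^{-1})$. Since $\cE_k$ has parity $(-1)^k$ and $V$ is odd,
\begin{equation}\label{e:parity}
\Pi_kV\Pi_k=0,\qquad\Pi_kVR_kVR_kV\Pi_k=0.
\end{equation}

\emph{Step 1: the operator $T_k$.} Let $P:=(-\Delta+(n-1)^2/4)^{1/2}$, which equals $\nu$ on $\cE_k$, and
$$V_m:=\frac1{2\pi}\int_0^{2\pi}e^{itP}Ve^{-itP}e^{-imt}dt=\sum_l\Pi_{l+m}V\Pi_l,$$
with $\Pi_l=0$ for $l<0$. By Egorov's theorem, the integrand is a smooth periodic family of classical pseudodifferential operators of order $0$. Hence $V_m$ is such an operator, its seminorms decay faster than any power of $|m|$, and its principal symbol is $b_m=\frac1{2\pi}\int_0^{2\pi}V\circ\varphi^t\,e^{-imt}dt$. Moreover $V_m^*=V_{-m}$, and $V_m=0$ for even $m$.

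For $m\geq-k$, $m\neq0$, we have $\lambda_{k+m}-\lambda_k=m(2\nu+m)$, $2\nu+m\geq\nu$, and
$$\frac1{m(2\nu+m)}=\frac1{2\nu m}-\frac1{4\nu^2}+\frac m{4\nu^2(2\nu+m)}.$$
As $V_m\Pi_k=0$ for $m<-k$, we obtain in operator norm
\begin{equation}\label{e:TB}
\nu^2T_k=B|_{\cE_k}+O(\nu^{-1}),\qquad B:=\frac14\sum_{m\in\IZ}V_m^*V_m-\frac P2\sum_{m>0}\frac{[V_m^*,V_m]}m.
\end{equation}
The operator $B$ is selfadjoint, has order $0$ and commutes with $P$.

\emph{Step 2: the symbol of $B$.} With $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$, the principal symbol of $[V_m^*,V_m]$ is $\frac1i\{\overline{b_m},b_m\}$. The Hamiltonian field of $V$ translates the covector by $-dV$. Its component along $\xi$ does not move the unit speed geodesic. Its normal component at time $s$ produces the Jacobi field $-\sin(t-s)g(s)$. Consequently, on $S^*\IS^n$,
$$\{V\circ\varphi^s,V\circ\varphi^t\}=-\sin(t-s)\langle g(s),g(t)\rangle.$$
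Taking Fourier coefficients gives $\frac1i\{\overline{b_m},b_m\}=\frac12(|g_{m-1}|^2-|g_{m+1}|^2)$. The principal symbol of $B$ is therefore
$$\frac14\sum_m|b_m|^2+\frac14\sum_{m>0,\ m\text{ odd}}\frac{|g_{m+1}|^2-|g_{m-1}|^2}m=q.$$

By G\aa rding's inequality, the largest eigenvalue of $B|_{\cE_k}$ is at most $\max q+o(1)$. For large $k$, the eigenvalues of $B|_{\cE_k}$ are the shifts of $-\Delta+B$. Since $\widehat q=q$, formula~\eqref{e:weinstein} shows that the largest one is also at least $\max q-o(1)$. By~\eqref{e:TB}, the largest eigenvalue of $\nu^2T_k$ tends to $\max q$, and $\|T_k\|=O(\nu^{-2})$.

\emph{Step 3: comparison with the cluster.} Suppose that $H_Vu=(\lambda_k+\mu)u$, with $u\neq0$, $|\mu|\leq\|V\|_{L^\infty}$ and $k$ large. Setting $u_0=\Pi_ku$, we have
$$u=u_0+R_k(V-\mu)u,\qquad\mu u_0=\Pi_kVu.$$
The first equation shows that $u_0\neq0$ and is solved by a Neumann series. Substituting the series in the second equation and using~\eqref{e:parity}, we find
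$$\|(T_k-\mu)u_0\|\leq C\left(|\mu|\nu^{-2}+\nu^{-3}\right)\|u_0\|.$$
Thus $\mu=O(\nu^{-2})$, and $\mu$ lies within $O(\nu^{-3})$ of the spectrum of $T_k$.

Conversely, let $T_ku_0=\mu u_0$ with $\|u_0\|=1$, and put $u=\sum_{i=0}^3(R_kV)^iu_0$. By~\eqref{e:parity},
$$(H_V-\lambda_k)u=\mu u_0+V(R_kV)^3u_0=\mu u+O(\nu^{-3}).$$
So $H_V$ has an eigenvalue within $O(\nu^{-3})$ of $\lambda_k+\mu$, and for large $k$ it belongs to the $k$-th cluster. Hence $\max_i\mu_{k,i}(V)$ and the largest eigenvalue of $T_k$ differ by $O(\nu^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:circle}]
Fix $x$, and let $S_x\simeq\IS^{n-1}$ be the unit sphere of $x^\perp$. The map $v\mapsto g_0(x,v)$ is a smooth tangent vector field on $S_x$. It does not depend on the orientation of the circle, so $g_0(x,-v)=g_0(x,v)$.

Suppose that it has no zero, and let $G=g_0/|g_0|:S_x\to S_x$. Since $G(v)\perp v$, the maps $v\mapsto v\cos\tau+G(v)\sin\tau$ form a homotopy from the identity to $G$, and $G$ has degree $1$. But $G(-v)=G(v)$, so the preimages of a regular value come in pairs, and the degree is even. This is a contradiction.

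Choose then $v$ with $g_0(x,v)=0$. The only negative term in~\eqref{e:q} disappears, and
$$\frac1{2\pi}\int_0^{2\pi}V(\gamma(t))^2dt\leq4q(x,v)\leq4w(V).\qedhere$$
\end{proof}

\section{Sobolev bounds from the heat coefficients}\label{s:heat}

The coefficient $a_j(V)$ is a polynomial of degree at most $j$ in $V$. Let $a_j^{(m)}(V)$ be its homogeneous part of degree $m$. Like $a_j$ itself, it is invariant under isometries of $\IS^n$. We need the following facts, which are proved in Appendix~\ref{a:heat}.

\begin{lemma}\label{l:structure}
Let $s\geq1$ and $j=s+2$.
\begin{enumerate}
\item $a_j^{(1)}$ is given by a form of type $(1,0)$. For $3\leq m\leq j$, $a_j^{(m)}$ is given by a form of type $(m,2j-2m)$.
\item Up to a form of type $(2,2s-2)$,
$$a_j^{(2)}(V)=c_s\|V\|^2_{H^s},\qquad c_s:=\binom{s+2}2\frac{(s!)^2}{(2s+1)!}.$$
In particular, $c_4=1/42$.
\item One has $a_6^{(6)}(V)=\int V^6$ and, up to a form of type $(4,2)$,
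$$a_6^{(4)}(V)=\int_{\IS^n}3V^2|\nabla^2V|^2+10V\,\nabla^2V(\nabla V,\nabla V)+\frac52|\nabla V|^4.$$
\end{enumerate}
\end{lemma}

The integrand in (3) is indefinite. The key point is that the quadratic and sextic terms compensate for this, in every dimension.

\begin{prop}\label{p:squares}
Up to forms of types $(2,6)$ and $(4,2)$,
\begin{align*}
\big(a_6^{(2)}+a_6^{(4)}+a_6^{(6)}\big)(V)={}&\frac{11}{8400}\|V\|_{H^4}^2+\int\Big(V^3+\frac3{20}\Delta^2V\Big)^2\\
&+\frac{17}{10}\int\Big(V\Delta V+\frac13|\nabla V|^2\Big)^2\\
&+\frac25\int\Big|V\nabla^2V+\frac13dV\otimes dV\Big|^2.
\end{align*}
\end{prop}

\subsection{Proof of Proposition~\ref{p:squares}}

Write $\equiv$ for equality up to forms of types $(2,6)$ and $(4,2)$, and set
$$I_1=\int V^2|\nabla^2V|^2,\qquad I_2=\int V\,\nabla^2V(\nabla V,\nabla V),\qquad I_3=\int|\nabla V|^4.$$
An integration by parts gives
$$J:=\int V\Delta V|\nabla V|^2=-2I_2-I_3.$$
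Let $D:=\int V^2(\Delta V)^2$. Multiply Bochner's formula
$$\tfrac12\Delta|\nabla V|^2=|\nabla^2V|^2+\langle\nabla V,\nabla\Delta V\rangle+(n-1)|\nabla V|^2$$
by $V^2$ and integrate. We obtain $-2I_2\equiv I_1-D-2J$, that is,
$$D\equiv I_1+6I_2+2I_3.$$
It follows that $\int V^3\Delta^2V=3D+6J\equiv3I_1+6I_2$. We also have $\int(\Delta^2V)^2\equiv\|V\|^2_{H^4}$. The three squares in the statement now expand as
\begin{align*}
\int\Big(V^3+\frac3{20}\Delta^2V\Big)^2&\equiv\int V^6+\frac9{400}\|V\|^2_{H^4}+\frac9{10}I_1+\frac95I_2,\\
\int\Big(V\Delta V+\frac13|\nabla V|^2\Big)^2&=D+\frac23J+\frac19I_3\equiv I_1+\frac{14}3I_2+\frac{13}9I_3,\\
\int\Big|V\nabla^2V+\frac13dV\otimes dV\Big|^2&=I_1+\frac23I_2+\frac19I_3.
\end{align*}
Add them with weights $1$, $\frac{17}{10}$ and $\frac25$. The coefficients of $I_1$, $I_2$ and $I_3$ are
$$\frac9{10}+\frac{17}{10}+\frac25=3,\qquad\frac95+\frac{119}{15}+\frac4{15}=10,\qquad\frac{221}{90}+\frac2{45}=\frac52.$$
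Finally, $\frac9{400}+\frac{11}{8400}=\frac1{42}$. These are the coefficients in Lemma~\ref{l:structure}.\qed

\subsection{A compactness criterion}

The following is a variant, for the norms $[\,\cdot\,]_\sigma$, of the criteria in~\cite{Bruning84,Donnelly05}.

\begin{prop}\label{p:criterion}
If $[V]_\sigma$ is bounded on $\Iso(V_0)$ for some $\sigma<2$, then $\Iso(V_0)$ is compact in $\cC^\infty(\IS^n)$.
\end{prop}

\begin{proof}
Fix $s\geq1$, let $V\in\Iso(V_0)$ and put $X=1+\|V\|_{H^s}$. By Lemma~\ref{l:structure}, the difference $a_{s+2}(V)-c_s\|V\|_{H^s}^2$ is a constant plus a sum of forms with $d\leq2s-2$ and $2m+d\leq2s+4$. Lemma~\ref{l:multilinear}(1) applies to each of them. Since $a_{s+2}(V)=a_{s+2}(V_0)$, we get $X^2\leq CX^{2-\delta}$, with $C$ and $\delta$ independent of $V$.

Thus $\Iso(V_0)$ is bounded in every $H^s$, and so it is relatively compact in $\cC^\infty$. It is closed, because each eigenvalue is a $1$-Lipschitz function of $V\in L^\infty$.
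\end{proof}

\section{Proof of the main Theorems}\label{s:end}

Throughout this section, $V$ ranges over $\Iso(V_0)$, and the constants depend only on $n$ and $V_0$.

\subsection{Proof of Theorem~\ref{t:main}}

By~\eqref{e:radon} and Proposition~\ref{p:first}, the quantities $[V_\ev]_{3/2}$ and $[V]_2$ are bounded. Hence so are $[V_\ev]_2$ and $[V_\od]_2$. Put $X=1+\|V\|_{H^4}$, which also bounds the $H^4$ norms of $V_\ev$ and $V_\od$. We apply Lemma~\ref{l:multilinear}(1) with $s=4$.

Let $m\in\{3,5\}$. Invariance under the antipodal map gives
$$a_6^{(m)}(V_\od)=a_6^{(m)}(-V_\od)=-a_6^{(m)}(V_\od),$$
so $a_6^{(m)}(V_\od)=0$. When $a_6^{(m)}(V_\ev+V_\od)$ is expanded by multilinearity, every remaining term has at least one argument equal to $V_\ev$. The lemma, with $\sigma=3/2$, gives
$$|a_6^{(3)}(V)|+|a_6^{(5)}(V)|\leq CX^{2-\delta}.$$
Forms of types $(1,0)$, $(2,6)$ and $(4,2)$ obey a bound of the same kind, because $2m+d<12$ for them. Discarding the three squares in Proposition~\ref{p:squares}, we obtain
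$$a_6(V_0)=a_6(V)\geq\frac{11}{8400}\|V\|_{H^4}^2-CX^{2-\delta}.$$
This proves that $\Iso(V_0)$ is bounded in $H^4$.

Suppose now that $n\leq11$. We have $\|\Pi_kf\|_{L^\infty}^2\leq Cd_k\|\Pi_kf\|_{L^2}^2$ and $d_k\leq C(1+k)^{n-1}$. Hence, for $0<t\leq1$,
$$\|e^{-tA}V\|_{L^\infty}^2\leq C\|V\|_{H^4}^2\sum_{k\geq0}(1+k)^{n-9}e^{-2tk^2}\leq Ct^{-3/2}.$$
So $[V]_{3/2}$ is bounded, and Proposition~\ref{p:criterion} concludes the proof.\qed

\subsection{Proof of Theorem~\ref{t:odd}}

Since $V_0$ is odd, \eqref{e:radon} gives $\widehat V=0$, and $V$ is odd by Proposition~\ref{p:first}. Moreover $w(V)=w(V_0)$, as $w$ is defined by the spectrum. By Proposition~\ref{p:criterion} with $\sigma=0$, it suffices to bound $M:=\|V\|_{L^\infty}$. We may assume that $M\geq1$.

We first bound the gradient in terms of $M$. Take $s=n+2$, and define $N\geq1$ by $MN^s=\max(M,\|V\|_{H^s})$. If $N>1$, the equality $a_{s+2}(V)=a_{s+2}(V_0)$, Lemma~\ref{l:structure} and Lemma~\ref{l:multilinear}(2) give
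$$M^2N^{2s}\leq CM^2N^{2s-2}+C\sum_{m=3}^{s+2}M^mN^{2s+4-2m}.$$
In other words, $1\leq CN^{-2}+C\sum_{i=1}^s(M/N^2)^i$. Therefore $N^2\leq CM$, and this is also true if $N=1$. The Gagliardo--Nirenberg inequality, with $\theta=(s-n/2)^{-1}<1$, now yields
$$\|\nabla V\|_{L^\infty}\leq CM^{1-\theta}\|V\|_{H^s}^\theta\leq CMN^{s\theta}\leq CM^2,$$
because $s\theta=(2n+4)/(n+4)<2$.

Choose $x$ with $|V(x)|=M$. Then $|V|\geq M/2$ on the ball of radius $c/M$ centered at $x$, for some $c\in(0,1)$. The great circle through $x$ given by Theorem~\ref{t:circle} has an arc of length $2c/M$ in this ball. Hence
$$\frac1{2\pi}\cdot\frac{2c}M\cdot\frac{M^2}4\leq4w(V_0),$$
and $M$ is bounded.\qed

\subsection{The case $n\geq12$}\label{ss:twelve}

The space $H^4$ is critical for the scaling $\epsilon^{-2}U(x/\epsilon)$ when $n=12$. From that dimension on, our bound no longer implies the hypothesis of Proposition~\ref{p:criterion}. If the part of even degree of $a_j$ were coercive in $H^{j-2}$ for some $j>6$, up to lower order forms as in Proposition~\ref{p:squares}, the same proof would cover $n\leq2j-1$. We do not know whether this holds. The proof of Theorem~\ref{t:odd} does not apply directly either: when $\widehat V$ is not constant, the clusters have width of order $1$, and we have no pointwise bound on the second order average.

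\appendix

\section{The heat coefficients}\label{a:heat}

We prove Lemma~\ref{l:structure}. By~\cite{Gilkey95}, $a_j(V)$ is the integral of a universal linear combination of complete contractions of covariant derivatives of $V$ and of the curvature tensor. Each contraction has weight $2j$, where $V$ and the curvature have weight $2$ and each derivative has weight $1$. This gives (1); for the linear term, we integrate by parts.

A contraction of degree $m$ in $V$ that contains the curvature gives a form of type $(m,2j-2m-2)$. So does the error made by reordering covariant derivatives. Up to such forms, $a_j^{(m)}$ can therefore be read from the Euclidean formula for the local coefficient. In that formula we may also omit divergences of vector fields built from derivatives of $V$ by contraction, since their covariant versions integrate to zero on $\IS^n$.

The Euclidean computation is classical. We follow the worldline method, which was used to tabulate these coefficients in~\cite{FliegnerSchmidtSchubert94}. For $V\in\cC_c^\infty(\IR^n)$, the Feynman--Kac formula reads
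$$(4\pi t)^{n/2}e^{-tH_V}(x,x)=\mathbb E\exp\Big(-t\int_0^1V(x+\sqrt t\,\beta_u)du\Big),$$
where the coordinates of $\beta$ are independent Brownian bridges with covariance $\Gamma(u,u')=2(\min(u,u')-uu')$. By Taylor's formula, the part of degree $m$ has the asymptotic expansion
$$\frac{(-t)^m}{m!}\int_{[0,1]^m}\exp\Big(\frac t2\sum_{i,l}\Gamma(u_i,u_l)\,\partial_i\cdot\partial_l\Big)V(x_1)\cdots V(x_m)\Big|_{x_i=x}du.$$
Here $\partial_i$ is the gradient in $x_i$, and the exponential is a formal series in $t$. Set $G_{il}:=|u_i-u_l|(1-|u_i-u_l|)$, so that
$$\Gamma(u_i,u_l)=\tfrac12\Gamma(u_i,u_i)+\tfrac12\Gamma(u_l,u_l)-G_{il}.$$
The first two terms produce a factor $\partial_1+\cdots+\partial_m$, and hence divergences. With the normalization~\eqref{e:heat}, the integrand of $a_j^{(m)}$ may thus be taken to be
\begin{equation}\label{e:worldline}
\binom jm\int_{[0,1]^m}\Big(\sum_{i<l}G_{il}\,\partial_i\cdot\partial_l\Big)^{j-m}V(x_1)\cdots V(x_m)\Big|_{x_i=x}du.
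\end{equation}

The function $G_{il}$ depends only on $u_i-u_l$ modulo $1$, and
$$\int G_{il}^r\,du=\int_0^1u^r(1-u)^rdu=\frac{(r!)^2}{(2r+1)!}.$$
For $m=2$, formula~\eqref{e:worldline} equals $c_s|\nabla^sV|^2$. Integrating by parts gives (2). For $m=j=6$ it equals $V^6$, and there is no curvature term.

For $m=4$ and $j=6$, expand the square as a sum over ordered couples of pairs of indices. There are three cases:
\begin{itemize}
\item $6$ couples of equal pairs, each contributing $\frac1{30}V^2|\nabla^2V|^2$;
\item $24$ couples sharing one index, each contributing $\frac1{36}V\,\nabla^2V(\nabla V,\nabla V)$;
\item $6$ couples of disjoint pairs, each contributing $\frac1{36}|\nabla V|^4$.
\end{itemize}
In the last two cases we used that the two differences are independent modulo $1$. Multiplying by $\binom64=15$ gives the coefficients $3$, $10$ and $\frac52$ in (3).\qed

\end{document}
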